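\documentclass[onecolumn,english,aps,prb,superscriptaddress,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Self-Organization in Cold Atoms of Arbitrary Spin: Exact Thresholds and Ordering in Optically Thin Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{This article determines the interaction strength needed for spontaneous magnetic ordering of cold atoms in front of a feedback mirror. A closed $F\to F+1$ transition is treated for arbitrary $F$, with all Zeeman populations and coherences retained. The coupling is exactly $2F$ times the susceptibility experienced by the pump. In the dispersive limit the critical phase shift follows from a single explicit equation. It is 0.92~rad for $F=1$, 0.41~rad for $F=2$, and approaches $2/(3F)$ for large spin. For integer $F$ no oscillatory instability precedes this threshold. The value for $F=2$ accounts for the observation of ordering in $^{87}$Rb at 0.5~rad, below the previous theoretical limit of 0.8--0.9~rad. With absorption included and the detuning optimized, the minimum optical density for stationary ordering is asymptotically $16/(3F)$. For every $F\ge8$ an instability is proven at an optical density below $8/F$, i.e.\ in an optically thin cloud. Consequences for diffractively thick clouds and the limits of the model are discussed.}

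\section{Introduction}
A nonlinear medium in front of a plane mirror is one of the simplest systems in which light and matter break transverse symmetries spontaneously \cite{firth90,dalessandro91}. Diffraction on the way to the mirror and back turns a phase modulation into an amplitude modulation, which can sustain the structure that caused it. Optical pumping was recognized early as an efficient nonlinearity for this purpose in hot vapours \cite{grynberg94,ackemann94,scroggie96}. In cold atoms, structures have been obtained from optomechanical bunching \cite{labeyrie14}, from two-level saturation \cite{camara15} and from the magnetic moments of the ground state \cite{kresic18,labeyrie18,kresic19}.

Ackemann \emph{et al.}\ \cite{ackemann21} gave a unified account of these mechanisms. They identified the linear phase shift $\phi$ of the cloud as the cooperativity parameter and found that each mechanism needs a finite optical density $b_0$ in line centre, whatever the pump power. Their requirements are $b_0\approx90$ for two-level saturation, $b_0\approx8$ for bunching at 290~$\mu$K, and $|\phi|\approx0.8$--$0.9$ for magnetic ordering. The last figure comes from a reduced $F=1\to F'=2$ model. It is in conflict with their experiment on the $F=2\to F'=3$ line of $^{87}$Rb, where ordering persists down to $|\phi|\approx0.5$. They left the accurate limit to a theory containing all atomic degrees of freedom. Later work on drifting structures kept the $F=1$ model \cite{labeyrie24}, and the analysis of thick clouds in \cite{labeyrie25} uses a Kerr model without a quantitative link to optical pumping.

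A separate line of research concerns the steady state of a degenerate atom in a given light field. It is known for linear polarization \cite{gao93} and, through the work of Nienhuis, Taichenachev, Tumaikin and Yudin, for any elliptical polarization \cite{nienhuis98,taichenachev04}. The resulting propagation effects, such as self-rotation of the polarization ellipse, have been studied for single beams \cite{rochester01,yudin13}. The atomic response needed below is contained implicitly in the solution of \cite{nienhuis98,taichenachev04}, and we verify it directly.

Here we combine the two lines and solve the threshold problem of the feedback system for every $F$. Let $A$ be the factor by which optical pumping enhances the susceptibility for the pump. It rises from 1 at $F=1/2$ towards $3/2$ for large $F$. We show that the cooperativity is $FA\phi$ and that, for $F\ge1$, the critical phase shift and the minimum optical density for stationary ordering obey
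\begin{equation}\label{eq:summary}
\frac{1}{\sqrt{F(F+1)}}<A\phi_c<\frac1F,\qquad\qquad b_{\min}=\frac{16}{3F}\,\bigl[1+O(1/F)\bigr].
\end{equation}
Hence there is no spin-independent lower limit on the optical density. Section~\ref{sec:atoms} gives the atomic response and Sec.~\ref{sec:feedback} the threshold condition. The dispersive limit is solved in Sec.~\ref{sec:dispersive} and absorption is treated in Sec.~\ref{sec:absorption}.

\section{Optical pumping on a closed transition}\label{sec:atoms}
\subsection{Model equations}
We adopt the physical assumptions of \cite{ackemann21}. The pump is a weakly saturating plane wave polarized along $x$, the cloud is diffractively thin, and atomic motion washes out the wavelength-scale grating. We consider zero magnetic field and a perfect mirror. Except in Sec.~\ref{sec:experiment}, ground state relaxation is neglected in comparison with pumping, which is the limit in which the critical phase shift is defined in \cite{ackemann21}. In contrast to that work, we keep the full density matrix $\rho$ and resolve its dependence on the depth $z\in[0,1]$ in the cloud.

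The quantization axis is taken along the pump polarization. We set
\begin{equation}
n=2F+2,\qquad N=n+1,\qquad M=n(n-1),
\end{equation}
and label sublevels by $j=F+1+m$. Thus $1\le j\le n-1$ in the ground state and $0\le j\le n$ in the excited state. The dipole operators for excitation have the Clebsch--Gordan coefficients
\begin{equation}
\langle j|T_0|j\rangle^2=c_j=\frac{2j(n-j)}{M},\quad
\langle j+1|T_+|j\rangle^2=\frac{j(j+1)}{M},\quad
\langle j-1|T_-|j\rangle^2=\frac{(n-j)(n-j+1)}{M},
\end{equation}
with positive roots, and $T_x=T_0$, $T_y=(T_--T_+)/\sqrt2$. The mean line strength is $\bar c=N/[3(n-1)]$.

The forward and backward fields enter through $I_{\mu\mu'}=E^f_\mu E^{f*}_{\mu'}+E^b_\mu E^{b*}_{\mu'}$, with $\mu,\mu'\in\{x,y\}$ and intensities expressed as scattering rates. With $\delta=2\Delta/\Gamma$ the normalized detuning, the standard equation for optical pumping \cite{dalibard89} reads
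\begin{equation}\label{eq:master}
\dot\rho=-\frac{i\delta}{2}[H,\rho]-\frac12\{H,\rho\}+\sum_{\alpha=0,\pm}T_\alpha^\dagger\rho^eT_\alpha,\qquad
H=\sum I_{\mu\mu'}T_{\mu'}^\dagger T_\mu,\qquad \rho^e=\sum I_{\mu\mu'}T_\mu\rho T_{\mu'}^\dagger .
\end{equation}
The atoms act on the light according to
\begin{equation}\label{eq:field}
\partial_zE^f=-\zeta\chi E^f,\qquad\partial_zE^b=\zeta\chi E^b,\qquad
\chi_{\mu\mu'}=\frac{\Tr(\rho\,T_\mu^\dagger T_{\mu'})}{\bar c},\qquad\zeta=\frac{b_0}{2(1-i\delta)} .
\end{equation}
As in \cite{ackemann21}, $b_0$ refers to unpolarized atoms, and $\phi=\Im\zeta$. A sideband with transverse wavenumber $q$ returns from the mirror at distance $d$ with the phasor $e^{-i\Theta}$ relative to the pump, where $\Theta=q^2d/k$ and $k$ is the optical wavenumber. All values of $\Theta$ modulo $2\pi$ are available. Complex conjugation reverses $\delta$ and $\Theta$, so we can take $\delta\ge0$.

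\subsection{Homogeneous state}
For a local pump rate $P=I_{xx}$, the transition rates $\gamma_{j\to j'}$ in units of $P$ are
\begin{equation}\label{eq:rates}
\gamma_{j\to j}=c_j^2,\qquad\gamma_{j\to j+1}=c_j\frac{(n-j)(n-j-1)}{M},\qquad\gamma_{j\to j-1}=c_j\frac{j(j-1)}{M}.
\end{equation}
Detailed balance gives the known populations \cite{gao93,taichenachev04}
\begin{equation}
\pi_j=\frac1Z\binom nj^2,\qquad Z=\binom{2n}{n}-2 .
\end{equation}
They do not depend on $P$. Hence perturbations polarized like the pump do not drive the atoms and cannot become unstable.

Using $j(n-j)\binom nj^2=n^2\binom{n-1}{j-1}\binom{n-1}{j}$ and Vandermonde's identity, we obtain
\begin{equation}\label{eq:A}
A:=\chi_{xx}=\frac{6n}{NZ}\binom{2n-2}{n}=\frac{3n(n-1)}{(n+1)(2n-1)}\,\frac{Z+2}{Z}.
\end{equation}
Since $c_j\le n^2/(2M)$, we have $A<3/2$. The three-dimensional susceptibility tensor has trace 3. Therefore $A_\perp:=\chi_{yy}=(3-A)/2$, and the linear birefringence is
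\begin{equation}
a=A-A_\perp=\tfrac32(A-1).
\end{equation}

\subsection{Response to a polarization perturbation}
Let $I_{yx}=P\varepsilon$ with small $\varepsilon=\theta+i\eta$. Here $\theta$ is a rotation of the polarization and $\eta$ an ellipticity. To first order, only the coherences $\sigma_j=\rho_{j+1,j}$, $1\le j\le n-2$, and their conjugates are driven.

Their free evolution is described by a tridiagonal matrix. In units of $P$, column $j$ contains the loss term $-(c_j+c_{j+1})/2$, an imaginary light shift on the diagonal, and the three feeding terms $(\gamma_{j\to j+\alpha}\gamma_{j+1\to j+1+\alpha})^{1/2}$. As $\sum_\alpha\gamma_{j\to j+\alpha}=c_j$, the inequality of arithmetic and geometric means shows that the feeding terms add up to at most the loss. The inequality is strict, because $\gamma_{j\to j+1}/\gamma_{j\to j}=(n-j-1)/(2j)$ decreases strictly with $j$. By Gershgorin's theorem all eigenvalues have negative real part. In particular, the stationary response is unique.

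To write it down, we set $P=1$ and abbreviate
\begin{equation}
p=j+1,\quad p'=n-j,\quad s_j=\sqrt{(p-1)(p'-1)},\quad K_j=\binom Np,\quad\omega_j=\frac{p-p'}{N}=\frac{2m+1}{2F+3}.
\end{equation}
Then $p+p'=N$, $\pi_j=p^2K_j^2/(N^2Z)$ and $\pi_{j+1}=p'^2K_j^2/(N^2Z)$. The first-order part of $H$ is
\begin{equation}
H_{j+1,j}=-\frac{s_j}{M}(p\varepsilon-p'\varepsilon^*).
\end{equation}
We claim that, for any detuning, the stationary solution is
\begin{equation}\label{eq:sigma}
\sigma_j=\frac{MK_j^2}{2NZ}H_{j+1,j}=-\frac{s_jK_j^2}{2Z}\,y_j,\qquad y_j=\omega_j\theta+i\eta .
\end{equation}
We check the three terms of Eq.~(\ref{eq:master}) in turn. The commutator is $(c_{j+1}-c_j)\sigma_j+(\pi_j-\pi_{j+1})H_{j+1,j}$. It vanishes because $c_j-c_{j+1}=2(p-p')/M$. The loss is
\begin{equation}\label{eq:loss}
\frac{c_j+c_{j+1}}{2}\,\sigma_j+\frac{\pi_j+\pi_{j+1}}{2}\,H_{j+1,j}=\frac{npp'K_j^2}{N^2Z}H_{j+1,j}.
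\end{equation}
The excited state coherences $\rho_j^e:=\rho^e_{j+1,j}$, $0\le j\le n-1$, are
\begin{eqnarray}
\rho^e_j&=&\sqrt{c_jc_{j+1}}\,\sigma_j-\frac{\sqrt{pp'}}{M}\bigl[(p-1)\pi_j\varepsilon-(p'-1)\pi_{j+1}\varepsilon^*\bigr]\nonumber\\
&=&-\frac{n(pp')^{3/2}K_j^2}{MN^2Z}\bigl[(p-1)\varepsilon-(p'-1)\varepsilon^*\bigr].
\end{eqnarray}
They feed $\sigma_j$ at the rate
\begin{equation}
\frac1M\Bigl[p\sqrt{p^2-1}\,\rho^e_{j+1}+2s_j\sqrt{pp'}\,\rho^e_j+p'\sqrt{p'^2-1}\,\rho^e_{j-1}\Bigr].
\end{equation}
With $K_{j+1}=K_jp'/(p+1)$ and $K_{j-1}=K_jp/(p'+1)$, the coefficient of $\varepsilon$ in this expression is
\begin{equation}
-\frac{ns_jp^2p'K_j^2}{M^2N^2Z}\bigl[p'(p'-1)+2p'(p-1)+(p-1)(p-2)\bigr].
\end{equation}
The bracket equals $(N-1)(N-2)=M$, so this is the coefficient of $\varepsilon$ in Eq.~(\ref{eq:loss}). The coefficient of $\varepsilon^*$ follows by exchanging $p$ and $p'$ and reversing the sign. This proves Eq.~(\ref{eq:sigma}).

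The coherences scatter the pump into the orthogonal polarization through
\begin{equation}\label{eq:X}
X:=\chi_{yx}=\sum_j\frac{s_j(p'\sigma_j^*-p\sigma_j)}{M\bar c}=\sum_jw_j\,(\omega_j\Re y_j+i\Im y_j),\qquad w_j=\frac{3s_j^2K_j^2}{2nZ}.
\end{equation}
A real $\varepsilon$ only rotates the homogeneous state, which gives $X=a\theta$. Hence $\sum_jw_j\omega_j^2=a$, and the stationary response is
\begin{equation}\label{eq:response}
X=a\varepsilon+ig\eta,\qquad g=\sum_jw_j(1-\omega_j^2).
\end{equation}
The self-rotation coefficient $g$ can be summed, since $1-\omega_j^2=4pp'/N^2$:
\begin{equation}\label{eq:g}
g=\frac{6n}{Z}\sum_j\binom{n-1}{j-1}\binom{n-1}{j+1}=\frac{6n}{Z}\binom{2n-2}{n+1}=2FA .
\end{equation}
The susceptibility $A$ is bounded, but the response to an ellipticity grows in proportion to the spin. A model truncated to $F=1$ misses this growth. The higher multipoles do not couple to the light, but they take part in setting the size of the dipole moment. Birefringence is only a correction, of relative size
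\begin{equation}\label{eq:nu}
\nu:=\frac ag=\frac{3(A-1)}{4FA}<\frac1{4F}.
\end{equation}

\section{Diffractive coupling of the polarization sidebands}\label{sec:feedback}
We consider perturbations proportional to $\cos(qx)$ and denote by $\varepsilon_f$ and $\varepsilon_b$ the ratios $E_y/E_x$ of the two beams. Equation~(\ref{eq:field}) gives $\varepsilon_f'=\zeta(a\varepsilon_f-X)$ and $\varepsilon_b'=-\zeta(a\varepsilon_b-X)$, where the prime on a field denotes $\partial_z$. In terms of $\varepsilon_{s,d}=(\varepsilon_f\pm\varepsilon_b)/2=\theta_{s,d}+i\eta_{s,d}$,
\begin{equation}\label{eq:sd}
\varepsilon_s'=\zeta a\varepsilon_d,\qquad\varepsilon_d'=\zeta(a\varepsilon_s-X),\qquad
\varepsilon=\varepsilon_s+u\varepsilon_d,\qquad u=\tanh[2A(1-z)\Re\zeta].
\end{equation}
The function $u$ is the imbalance of the two pump intensities caused by absorption. No sideband is injected, so $\varepsilon_s(0)=-\varepsilon_d(0)=:\varepsilon_0$. The mirror imposes $\varepsilon_b(1)=e^{-i\Theta}\varepsilon_f(1)$.

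For a real growth rate $\lambda\ge0$, let $\mathcal D(\lambda,\Theta)$ be the determinant of the real-linear map $\varepsilon_0\mapsto[\varepsilon_b(1)-e^{-i\Theta}\varepsilon_f(1)]/2$. Modes correspond to its zeros. It is continuous in $\lambda$, because the free atomic evolution is damped. For $\lambda\to\infty$ the atoms do not respond and $\mathcal D\to|e^{-\zeta a}|^2>0$. Hence $\mathcal D(0,\Theta)<0$ implies an exponentially growing mode.

For $\lambda=0$, Eqs.~(\ref{eq:response}) and (\ref{eq:g}) reduce the problem to
\begin{equation}\label{eq:static}
\varepsilon_s'=\nu\xi\varepsilon_d,\qquad\varepsilon_d'=-u\varepsilon_s'-i\xi\eta,\qquad\eta=\eta_s+u\eta_d,\qquad u=\tanh\frac{\xi_r(1-z)}{F},
\end{equation}
with the complex coupling
\begin{equation}
\xi=\xi_r+i\xi_i=\zeta g=\frac{\tilde b}{1-i\delta},\qquad\tilde b=FAb_0 .
\end{equation}
Following the idea of the gain circle of Firth \emph{et al.}\ \cite{firth17}, we eliminate the mirror phase by considering the real quadratic form
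\begin{equation}
Q(\varepsilon_0)=\tfrac14\bigl(|\varepsilon_f(1)|^2-|\varepsilon_b(1)|^2\bigr)=\Re[\varepsilon_s(1)\varepsilon_d^*(1)].
\end{equation}
A stationary mode exists for some $\Theta$ exactly if $Q$ vanishes for some $\varepsilon_0\ne0$.

If $Q$ takes both signs, there is a growing mode. Indeed, $Q$ then has two null lines. On each of them $|\varepsilon_f(1)|=|\varepsilon_b(1)|\ne0$, which fixes one value of $\Theta$. The two values differ, since otherwise $Q$ would vanish identically. Thus $\mathcal D(0,\Theta)$ has exactly two zeros per period. Being a linear combination of $1$, $\cos\Theta$ and $\sin\Theta$, it changes sign.

\section{Dispersive limit: Critical phase shift}\label{sec:dispersive}
\subsection{Stationary ordering}
For $\delta\to\infty$ at fixed $\phi>0$ we have $\zeta=i\phi$ and $u=0$. If $F=1/2$, then $a=0$, $g=1$ and $Q=-|\varepsilon_0|^2+\phi\Re\varepsilon_0\Im\varepsilon_0$, so $\phi_c=2$. From here on we take $F\ge1$ and set $\beta=\phi a$.

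Equation~(\ref{eq:sd}) becomes $\varepsilon''=\phi^2a(X-a\varepsilon)$ with $\varepsilon'(0)=-i\beta\varepsilon(0)$. For $\Psi=(\theta,\eta)^T$ this has the form
\begin{equation}\label{eq:W}
\Psi''=\beta^2W\Psi,\qquad\Psi'(0)=\beta\mathcal J\Psi(0),\qquad\mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $W=\mathrm{diag}(0,1/\nu)$ in the stationary case. With $S=\sin(\Theta/2)$ and $C=\cos(\Theta/2)$, the mirror condition is $S\Psi(1)+C\Psi'(1)/\beta=0$. Integration gives $\mathcal D=\det[U(W)+V(W)\mathcal J]$ with the entire functions
\begin{equation}
U(x)=S\cosh(\beta\sqrt x)+C\sqrt x\sinh(\beta\sqrt x),\qquad V(x)=S\,\frac{\sinh(\beta\sqrt x)}{\sqrt x}+C\cosh(\beta\sqrt x).
\end{equation}
Let $U_i$ and $V_i$ be their values at distinct eigenvalues $x_1,x_2$ of $W$. In the eigenbasis of $W$, the matrix $\mathcal J$ has diagonal elements $\pm\ell$ and determinant 1. Therefore
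\begin{equation}\label{eq:D}
\mathcal D=U_1U_2+V_1V_2+\ell\,(V_1U_2-U_1V_2),\qquad\ell=\frac{\Tr(W\mathcal J)}{x_1-x_2}.
\end{equation}

In the stationary case $\ell=0$. With $\kappa=\phi\sqrt{ag}$, so that $\beta=\sqrt\nu\,\kappa$,
\begin{equation}
\frac{\mathcal D(0,\Theta)}{\cosh\kappa}=S^2(1+\nu\kappa\tanh\kappa)+C^2+SC\,\frac{(1+\nu)\tanh\kappa+\nu\kappa}{\sqrt\nu}.
\end{equation}
The discriminant of this form in $S$ and $C$ vanishes if
\begin{equation}\label{eq:threshold}
(1+\nu)^2\tanh^2\kappa+2\nu(1-\nu)\,\kappa\tanh\kappa+\nu^2\kappa^2=4\nu .
\end{equation}
The left-hand side increases strictly from zero to infinity, so there is a unique positive root $\kappa_c$. The exact critical phase shift is
\begin{equation}\label{eq:phic}
\phi_c=\frac{\kappa_c}{\sqrt{ag}}=\frac{\kappa_c}{2FA\sqrt\nu}.
\end{equation}
Below it $\mathcal D(0,\Theta)>0$ for all $\Theta$. Above it $\mathcal D(0,\Theta)<0$ in a band of wavenumbers. By continuity this remains true at large finite detuning, where Sec.~\ref{sec:feedback} gives a growing mode.

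The left-hand side of Eq.~(\ref{eq:threshold}) lies between $(1+4\nu)\tanh^2\kappa$ and $(1+4\nu)\kappa^2$. This yields
\begin{equation}\label{eq:kappabounds}
\frac{2\sqrt\nu}{\sqrt{1+4\nu}}<\kappa_c<\operatorname{arsinh}(2\sqrt\nu)<2\sqrt\nu .
\end{equation}
Together with Eq.~(\ref{eq:nu}), this proves the first part of Eq.~(\ref{eq:summary}). Since $A\to3/2$, we have $\phi_c\sim2/(3F)$.

Values are listed in Table~\ref{tab:values}. For $F=1$ we recover the estimate of 0.9 in \cite{ackemann21}. The requirement is lower by a factor of 2.2 for $^{87}$Rb, about 5 for caesium and 10 for dysprosium.

\begin{table}[h]
\caption{\label{tab:values}Coupling coefficients and critical phase shift from Eqs.~(\ref{eq:A}), (\ref{eq:g}) and (\ref{eq:threshold}). The last column is the large-spin expansion (\ref{eq:bmin}) without its remainder and is only indicative, particularly for small $F$.}
\begin{ruledtabular}
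\begin{tabular}{ccccccc}
$F$&example&$A$&$g=2FA$&$\nu$&$\phi_c$ (rad)&estimate of $b_{\min}$\\ \hline
1/2&&1&1&0&2&\\
1&model of \cite{ackemann21}&1.059&2.118&0.0417&0.918&\\
2&$^{87}$Rb&1.171&4.685&0.0549&0.411&5.6\\
3&$^{85}$Rb&1.245&7.468&0.0491&0.259&3.0\\
4&$^{133}$Cs&1.292&10.34&0.0424&0.188&2.0\\
6&$^{168}$Er&1.348&16.18&0.0323&0.121&1.2\\
8&$^{164}$Dy&1.380&22.09&0.0258&0.089&0.8
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Absence of oscillatory instabilities}\label{sec:hopf}
At large detuning the light shifts produce narrow Raman resonances, which might start to oscillate before stationary order appears. We show that they do not if $F$ is an integer.

In the dispersive limit only the commutator in Eq.~(\ref{eq:master}) is retained for the perturbations. Measuring time in units of $M/(NP\delta)$, the variables $y_j$ of Eq.~(\ref{eq:sigma}) obey
\begin{equation}
\dot y_j=i\omega_j(y_j-\omega_j\theta-i\eta),
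\end{equation}
where $0<|\omega_j|<1$ for integer $F$. We let the real and imaginary parts vary separately as $e^{\lambda t}$, now with complex $\lambda$. Then Eq.~(\ref{eq:X}) gives $\Im X=ah(\eta-\lambda\theta)$ and $\Re X=a\theta+\lambda\Im X$. Equations~(\ref{eq:W})--(\ref{eq:D}) therefore hold with
\begin{equation}
W=\begin{pmatrix}-\lambda^2h&\lambda h\\-\lambda h&h-1\end{pmatrix},\qquad h(\lambda)=\frac1a\sum_j\frac{w_j\omega_j^2}{\lambda^2+\omega_j^2},\qquad\ell=-\frac{2\lambda h}{x_1-x_2}.
\end{equation}
For $\lambda=0$ this is the stationary matrix. In terms of $G_i^\pm=U_i\pm iV_i$,
\begin{equation}\label{eq:DG}
2\mathcal D=(1-i\ell)\,G_1^+G_2^-+(1+i\ell)\,G_1^-G_2^+ .
\end{equation}
Since $\partial_\beta U=xV$ and $\partial_\beta V=U$, the functions $U$ and $V$ have no common zero, and
\begin{equation}\label{eq:sign}
|G^+|^2-|G^-|^2=4\Im(UV^*)=4\Im x\int_0^\beta|V|^2\,d\beta' .
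\end{equation}
Let $0\le\beta<a\phi_c$. By Eqs.~(\ref{eq:nu}) and (\ref{eq:kappabounds}), $\beta<2\nu<1/2$. We exclude zeros of $\mathcal D$ along the whole boundary of the half-plane $\Re\lambda>0$.

\begin{enumerate}
\item At $\lambda=0$ we know that $\mathcal D>0$. For $|\lambda|\to\infty$, $W$ tends to minus the identity and $\mathcal D\to1$.
\item For $\lambda=i\omega$ with finite $\omega h\ne0$, the matrix $W$ is Hermitian with distinct eigenvalues. Then $|G_i^+|=|G_i^-|\ne0$, while $i\ell$ is real and non-zero. The two terms in Eq.~(\ref{eq:DG}) differ in modulus.
\item If $h=0$, then $W=\mathrm{diag}(0,-1)$ and $\mathcal D=\cos\beta+\beta S(S\sin\beta+C\cos\beta)\ge\cos\beta-\beta>0$.
\item Near a pole $\lambda=i\omega_j$ with $\omega_j>0$, one eigenvalue behaves as $x_1\simeq(1+\omega_j^2)h\simeq-i\varrho/(\lambda-i\omega_j)$ with $\varrho>0$. The function $1/x_1$ has a simple zero and is real on the imaginary axis. Hence $\Im x_1\le0$ in a small punctured half-disc with $\Re\lambda\ge0$, and Eq.~(\ref{eq:sign}) gives $|G_1^+|\le|G_1^-|\ne0$. The other eigenvalue tends to the real number $-\omega_j^2/(1+\omega_j^2)$, so $|G_2^-/G_2^+|\to1$ uniformly in $\beta$. Finally, $i\ell\to2\omega_j/(1+\omega_j^2)>0$. The second term of Eq.~(\ref{eq:DG}) thus dominates in a half-disc whose radius does not depend on $\beta$. The poles with $\omega_j<0$ follow by conjugation.
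\end{enumerate}
By the argument principle, the number of zeros with $\Re\lambda>0$ does not depend on $\beta$. For $\beta=0$ we have $\mathcal D=1$. Hence there is no growing mode of any frequency or wavenumber for $\phi<\phi_c$.

\subsection{Comparison with experiment and thick clouds}\label{sec:experiment}
The experiment in \cite{ackemann21} found a threshold of $b_0\approx25$ at $|\Delta|=12\Gamma$, where $b_0=48\,|\phi|$. The earlier limits correspond to $b_0\approx38$--$43$ and exclude this observation. The exact limit for $F=2$ is $b_0=19.8$, which allows it.

The effect of a relaxation rate $r$ can be estimated as follows. If $r$ is small compared with the light shift splittings, it only changes the populations, and for integer $F$ the weights become $w_j=3s_j^2(\pi_j-\pi_{j+1})/(2n\omega_j)$. The quoted intensity of 3.6~mW/cm$^2$ gives $P\approx1.4\times10^5$~s$^{-1}$. With $r\approx2.8\times10^3$~s$^{-1}$ \cite{ackemann21}, we have $r/P\approx0.02$. The rates (\ref{eq:rates}), with isotropic relaxation added, then give populations of 0.412, 0.242 and 0.052 for $|m|=0,1,2$. It follows that $g=4.23$ and $a=0.236$. Equation~(\ref{eq:threshold}) yields $\phi_c\approx0.46$, or $b_0\approx22$, without an adjustable parameter. Absorption, stray fields and the finite size of the cloud are left out, so closer agreement should not be expected.

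The stationary solution extends to a uniform cloud of finite length $L$. Diffraction adds $-i\vartheta\varepsilon_f$ to $\varepsilon_f'$ and $i\vartheta\varepsilon_b$ to $\varepsilon_b'$, where $\vartheta=q^2L/(2k)$. This leads to
\begin{equation}
\theta''=(\beta-\vartheta)\,\vartheta\,\theta,\qquad\eta''=(\beta-\vartheta)(\vartheta+2FA\phi)\,\eta .
\end{equation}
The threshold condition is Eq.~(\ref{eq:D}) set to zero, with $\ell=0$, $\beta$ replaced by $\beta-\vartheta$, $W=\mathrm{diag}(\vartheta,\vartheta+2FA\phi)/(\beta-\vartheta)$, and $d$ measured from the exit face. If birefringence is neglected, one recovers the thick Kerr slab of \cite{firth17,labeyrie25}. Its nonlinear phase shift per beam, a free parameter in \cite{labeyrie25}, is thereby identified as $FA\phi$.

\section{Absorption: Minimum optical density}\label{sec:absorption}
\subsection{Large spin}
A given phase shift needs fewer atoms closer to resonance, but absorption then works against the feedback. We define $b_{\min}$ as the infimum, over all detunings and wavenumbers, of the optical densities at which a stationary mode exists.

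It is sufficient to consider $\tilde b\le9$. Then $|\xi|^2=\tilde b\,\xi_r$ is bounded for all detunings, and $Q$ depends analytically on $\xi$, $\nu$ and $1/F$. For $\nu=1/F=0$, the solution of Eq.~(\ref{eq:static}) with $\varepsilon_0=\theta_0+i\eta_0$ is $\varepsilon_s=\varepsilon_0$, $\varepsilon_d=-\varepsilon_0-i\xi\eta_0z$. Thus, uniformly in the detuning,
\begin{equation}
Q=-\theta_0^2+\xi_i\theta_0\eta_0-(1+\xi_r)\eta_0^2+O(|\varepsilon_0|^2/F).
\end{equation}
The coefficient of $\theta_0^2$ is negative for large $F$. A stationary mode therefore exists exactly if
\begin{equation}
Q_{\max}:=\max_{\theta_0}Q(\theta_0+i)=\tfrac14\bigl[(\tilde b-8)\xi_r-(\xi_r-2)^2\bigr]+O(1/F)
\end{equation}
is non-negative, and there is growth if it is positive. The smallest admissible $\tilde b$ is $8+O(1/F)$. It is reached near $\xi_r=2$, i.e.\ at $|\Delta|\to\sqrt3\,\Gamma/2$.

At this point the maximum over $\xi_r$ is non-degenerate and $\partial Q_{\max}/\partial\tilde b=1/2$. The next order is therefore obtained by evaluating $Q$ at $\xi=2+2\sqrt3\,i$ and $\varepsilon_0=\sqrt3+i$. One iteration of Eq.~(\ref{eq:static}) gives, up to terms of order $F^{-2}$,
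\begin{equation}
\varepsilon_s=\varepsilon_0-\nu\bigl[8iz-4(\sqrt3+i)z^2\bigr],\qquad\eta=1-\nu(8z-4z^2)-\frac2F(1-z)(1+2z).
\end{equation}
Hence $Y:=\int_0^1\eta\,dz=1-8\nu/3-5/(3F)$ and $\varepsilon_d(1)=-\varepsilon_0-i\xi Y$. It follows that
\begin{equation}
Q=4(Y-1)+24\nu=\frac{40}{3}\Bigl(\nu-\frac1{2F}\Bigr)=-\frac{20A_\perp}{3FA}.
\end{equation}
Solving for $\tilde b$ gives
\begin{equation}\label{eq:bmin}
b_{\min}=\frac{8}{FA}\Bigl[1+\frac{5A_\perp}{3FA}+O(F^{-2})\Bigr].
\end{equation}
This proves the second part of Eq.~(\ref{eq:summary}).

\subsection{Ordering in an optically thin cloud}
The expansion suggests $b_{\min}<1$ for dysprosium, but it carries no explicit error bound. We now prove instability for every $F\ge8$ at
\begin{equation}\label{eq:example}
|\Delta|=\tfrac32\Gamma,\qquad b_0=\frac{11}{FA}<\frac8F\le1 .
\end{equation}
The inequality follows from Eq.~(\ref{eq:A}), which gives $A>1.38$ for $n\ge18$.

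For these parameters $\xi=1.1(1+3i)$, $v:=1.1\nu<0.035$ and $0\le u\le0.1375(1-z)$. Equation~(\ref{eq:static}) becomes
\begin{equation}
\varepsilon_s'=v(1+3i)\varepsilon_d,\qquad\varepsilon_d=-\varepsilon_0+(3.3-1.1i)Y-R,\qquad Y(z)=\int_0^z\eta\,dz',\qquad R(z)=\int_0^zu\varepsilon_s'\,dz' .
\end{equation}
We show that $Q$ takes both signs.

First take $\varepsilon_0=1.5+i$. Suppose that $0.8\le\eta\le1$ and $|\varepsilon_d|\le2.9$ up to some depth, as is the case near $z=0$. Then $0.8z\le Y\le z$ and $|R|\le0.64v<0.023$. This implies $|\varepsilon_d|<2.8$ and $-1.023-1.1z\le\eta_d<0$. Moreover, $\theta_s'/v$ and $\eta_s'/v$ differ by less than 0.08 from $1.5+6.6Y$ and $-5.5+8.8Y$, respectively. Integration gives $\eta_s\le1$, and hence $\eta<1$ for $z<1$. It also gives
\begin{equation}\label{eq:etabound}
\eta\ge1-v(5.58z-3.52z^2)-0.1375(1-z)(1.023+1.1z)>0.82 .
\end{equation}
The assumed bounds are thus improved strictly, and by continuity they hold throughout the cloud.

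At the exit, $\theta_s\ge1.5+4v$ and $0<\eta_s\le1$, while Eq.~(\ref{eq:etabound}) gives $Y\ge0.904-1.62v$. Therefore
\begin{equation}
Q\ge(1.5+4v)(3.3Y-1.5-0.64v)-(1+1.1Y+0.64v)\ge(1.5+4v)(1.48-6v)-2>0.08 ,
\end{equation}
where we used that the middle expression increases with $Y$.

Next take $\varepsilon_0=1$, and suppose that $|\varepsilon_d+1|\le1/2$ up to some depth. Then $|\varepsilon_s-1|\le0.17z$ and $|\eta|\le0.17z+0.069(1-z)$. Hence $|Y|\le0.12$ and $|R|\le0.012$, which gives $|\varepsilon_d+1|\le0.43$. The assumption again holds throughout the cloud, and
\begin{equation}
Q\le-1+0.17+0.43+0.17\times0.43<0 .
\end{equation}
By Sec.~\ref{sec:feedback}, a magnetic modulation grows exponentially. The pump loses less than 13\% of its power per pass in this situation.

\section{Conclusions and outlook}
We have obtained the threshold for light-mediated magnetic ordering on any closed $F\to F+1$ transition without truncating the Zeeman structure. The cooperativity is the phase shift of the pump multiplied by the spin. For $^{87}$Rb this lowers the theoretical limit from 0.8--0.9 to 0.41~rad and removes the conflict with experiment reported in \cite{ackemann21}. With absorption included, the required optical density falls as $16/(3F)$, and it is below one for all $F\ge8$. It should be compared with the values of about 90 for two-level saturation and 8 for thermal bunching.

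These statements concern the linear stability of the homogeneous state. We have not addressed pattern selection or states of finite amplitude. Oscillatory instabilities are excluded only for integer spin in the dispersive limit. Elsewhere they could lower the requirement further, but they cannot raise it.

The limit of negligible relaxation is taken at fixed $F$. As $\mathcal D(0,\Theta)<0$ is an open condition, the instabilities survive sufficiently weak relaxation. We expect, however, that the tolerance to relaxation and stray fields decreases with the spin, because more scattering events are needed to orient the atom. Radiation pressure and multiple scattering are also outside the model.

A direct test is available within one element. In the dispersive limit, the critical optical densities of $^{87}$Rb and $^{85}$Rb should be in the ratio $0.411/0.259\approx1.6$ at equal detuning. Caesium, erbium and dysprosium would extend the test to larger spin, and could bring diffractively coupled ordering within reach of much smaller atomic clouds.

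\begin{thebibliography}{99}
\bibitem{firth90} W.~J. Firth, J. Mod. Opt. \textbf{37}, 151 (1990).
\bibitem{dalessandro91} G. D'Alessandro and W.~J. Firth, Phys. Rev. Lett. \textbf{66}, 2597 (1991).
\bibitem{grynberg94} G. Grynberg, A. Ma\^itre, and A. Petrossian, Phys. Rev. Lett. \textbf{72}, 2379 (1994).
\bibitem{ackemann94} T. Ackemann and W. Lange, Phys. Rev. A \textbf{50}, R4468 (1994).
\bibitem{scroggie96} A.~J. Scroggie and W.~J. Firth, Phys. Rev. A \textbf{53}, 2752 (1996).
\bibitem{labeyrie14} G. Labeyrie \emph{et al.}, Nat. Photonics \textbf{8}, 321 (2014).
\bibitem{camara15} A. Camara \emph{et al.}, Phys. Rev. A \textbf{92}, 013820 (2015).
\bibitem{kresic18} I. Kre\v{s}i\'c \emph{et al.}, Commun. Phys. \textbf{1}, 33 (2018).
\bibitem{labeyrie18} G. Labeyrie \emph{et al.}, Optica \textbf{5}, 1322 (2018).
\bibitem{kresic19} I. Kre\v{s}i\'c, G.~R.~M. Robb, G. Labeyrie, R. Kaiser, and T. Ackemann, Phys. Rev. A \textbf{99}, 053851 (2019).
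\bibitem{ackemann21} T. Ackemann \emph{et al.}, \emph{Self-organization in cold atoms mediated by diffractive coupling}, Atoms \textbf{9}, 35 (2021); arXiv:2105.08340.
\bibitem{labeyrie24} G. Labeyrie, J.~G.~M. Walker, G.~R.~M. Robb, R. Kaiser, and T. Ackemann, \emph{Spontaneously sliding multipole spin density waves in cold atoms}, arXiv:2310.17305.
\bibitem{labeyrie25} G. Labeyrie, I. Kre\v{s}i\'c, R. Kaiser, and T. Ackemann, \emph{Optical pattern formation in self-focusing and self-defocusing diffractively thick media}, arXiv:2502.07554.
\bibitem{gao93} B. Gao, Phys. Rev. A \textbf{48}, 2443 (1993).
\bibitem{nienhuis98} G. Nienhuis, A.~V. Taichenachev, A.~M. Tumaikin, and V.~I. Yudin, Europhys. Lett. \textbf{44}, 20 (1998).
\bibitem{taichenachev04} A.~V. Taichenachev, A.~M. Tumaikin, V.~I. Yudin, and G. Nienhuis, Phys. Rev. A \textbf{69}, 033410 (2004); arXiv:quant-ph/0401111.
\bibitem{rochester01} S.~M. Rochester \emph{et al.}, Phys. Rev. A \textbf{63}, 043814 (2001).
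\bibitem{yudin13} V.~I. Yudin, M.~Yu. Basalaev, D.~V. Brazhnikov, and A.~V. Taichenachev, \emph{Nonlinear propagation of polarized light pulses in a medium of atoms with degenerate energy levels: adiabatic approach}, arXiv:1305.4015.
\bibitem{dalibard89} J. Dalibard and C. Cohen-Tannoudji, J. Opt. Soc. Am. B \textbf{6}, 2023 (1989).
\bibitem{firth17} W.~J. Firth, I. Kre\v{s}i\'c, G. Labeyrie, A. Camara, and T. Ackemann, Phys. Rev. A \textbf{96}, 053806 (2017).
\end{thebibliography}

\end{document}
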